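\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Almost All Consistent Path Systems Are Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em path system} selects one path for each pair of vertices, and it is {\em consistent} if it is closed under subpaths. Cizma and Linial proved that there are $n^{\frac{n^2}{2}(1-o(1))}$ consistent path systems on $n$ vertices. We determine this number up to a factor of $1+o(1)$. We also prove that almost all of these systems are metric, which disproves their conjecture that almost none are.

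For systems of {\em unique} shortest paths, we improve the lower bound from $2^{(0.51-o(1))n^2}$ to $2^{(1-o(1))n^2}$, and the upper bound from $2^{(1.38-o(1))n^2}$ to $2^{1.33n^2}$.
\end{abstract}

\section{Introduction}
A {\em path system} on $[n]$ prescribes a simple path $P_{u,v}=P_{v,u}$ in the complete graph for every two vertices $u\ne v$. It is {\em consistent} if each subpath of a prescribed path is again prescribed. Shortest paths are the basic source of examples. A consistent system is {\em metric} if there are positive edge weights under which all its paths are shortest, ties being allowed. It is {\em strictly metric} if they can be made the unique shortest paths. We write $\mathscr P_n\supseteq\mathscr M_n\supseteq\mathscr S_n$ for the sets of consistent, metric and strictly metric systems on $[n]$.

Consistent systems need not be metric \cite{CL1}, and some are very far from being so \cite{CL3}. This paper asks what a {\em typical} consistent system looks like, and uses the answer to count them.

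\subsection{Main Results and Earlier Work}
The best previous estimates are due to Cizma and Linial \cite[Theorems 3.4 and 5.1]{CL2}:
\[
n^{\frac{n^2}{2}(1-o(1))}\le|\mathscr M_n|\le|\mathscr P_n|\le n^{\frac{n^2}{2}},
\qquad
2^{(0.51-o(1))n^2}\le|\mathscr S_n|\le 2^{(1.38-o(1))n^2}.
\]
They asked for the asymptotics of these numbers themselves, rather than of their logarithms, and conjectured that $|\mathscr M_n|=o(|\mathscr P_n|)$.

Our main result (Theorem \ref{thm:main}) is that both $|\mathscr P_n|$ and $|\mathscr M_n|$ equal
\[
(1+o(1))\,e^{\kappa_n}\sum_{0\le a\le n/2}\binom na(a+1)^{\binom{n-a}2}(n-a+1)^{\binom a2},
\]
where $\kappa_n\sim4\ln^3n$ is explicit. In particular,
\[
\frac{|\mathscr M_n|}{|\mathscr P_n|}\to1
\qquad\text{and}\qquad
|\mathscr P_n|=\left((1+o(1))\frac{n}{2e\ln n}\right)^{\binom n2}.
\]
The edges of a typical system form a nearly complete bipartite graph whose small side has about $n/(2\ln n)$ vertices. Its longest path has exactly three edges, and it is induced by weights in $\{1,2,3\}$ (Corollary \ref{cor:typical}).

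For strictly metric systems we prove (Theorem \ref{thm:strict})
\[
2^{(1-o(1))n^2}\le|\mathscr S_n|\le2^{1.33n^2}.
\]
Here the constant in the exponent remains undetermined.

Several ingredients come from earlier work. From \cite{CL2} we take the count of systems of diameter two as a product of codegrees. We also take the {\em signature} of a strictly metric system, which builds on work of Graham, Yao and Yao \cite{GYY}. Counting a class by first showing that most of its members are nearly bipartite is the strategy of Erd\H os, Kleitman and Rothschild \cite{EKR}. The lower bound on $|\mathscr S_n|$ uses a standard consequence of duality for the transportation problem, familiar from tropical convexity \cite{DS} and mixed subdivisions \cite{Po}. The main new tool is Proposition \ref{prop:key}, which shows that in any graph, paths of three or more edges add little to the count.

\section{Consistent Path Systems}
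From now on a {\em system} is a consistent path system on $[n]$, and $n$ is large. We set
\[
N=\binom n2,\qquad L=\ln n,\qquad \tau=n^{0.9}.
\]
The {\em length} of a path is its number of edges, a {\em $k$-path} is a path of length $k$, and $\cP_k$ is the set of $k$-paths of a system $\cP$. The {\em diameter} of $\cP$ is the greatest length of its paths. The {\em graph} of $\cP$ has edge set $\cP_1$. By consistency, every path of $\cP$ is an induced path in this graph.

Let $Z(G)$ be the number of systems with graph $G$. A system is determined by its graph and one interior vertex of $P_{u,v}$ for each non-edge $uv$. (This is the r\'esum\'e of \cite{CL2}.) Hence
\begin{equation}\label{eq:trivial}
Z(G)\le n^{N-|E(G)|}.
\end{equation}

A path of length at least three has two {\em parents}, each obtained by deleting one end, and an {\em interior}, obtained by deleting both. For $y\ne z$ let
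\[
R(y,z)=\{u: P_{u,z}\text{ is the edge $uy$ followed by }P_{y,z}\}.
\]
For fixed $z$ these sets are pairwise disjoint. The only neighbor on $P_{y,z}$ of a vertex in $R(y,z)$ is $y$. In particular $R(y,z)\cap R(z,y)=\emptyset$.

\begin{observation}\label{obs:cand}
Let $\mathcal Q\subseteq\cP_k$, $k\ge2$, and let $K>0$. At most $2K|\mathcal Q|$ paths, whether in $\cP$ or not, have both parents in $\mathcal Q$ and an interior $P_{y,z}$ with $\min(|R(y,z)|,|R(z,y)|)\le K$.
\end{observation}
\begin{proof}
Write the path as $uP_{y,z}v$ with $|R(z,y)|\le K$. It is determined by $uP_{y,z}\in\mathcal Q$, by the choice of the end $z$ of this parent, and by $v\in R(z,y)$.
\end{proof}

We need two elementary estimates. The first will handle $3$-paths, and the second longer paths.

\begin{lemma}\label{lem:add}
Let $\cJ$ be a finite family of finite sets that is closed under subsets, and let $\nu:\cJ\to\mathbb R_{>0}$ with $\nu(\emptyset)=1$. Let $\alpha\ge0$ and $0<\beta\le\frac12$. If every $J\in\cJ$ satisfies
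\[
\sum_{Q\notin J,\ J\cup\{Q\}\in\cJ}\frac{\nu(J\cup\{Q\})}{\nu(J)}\le\alpha+\beta|J|,
\]
then $\sum_{J\in\cJ}\nu(J)\le e^{(1+\beta)\alpha}$.
\end{lemma}
\begin{proof}
Let $\nu_j$ be the sum of $\nu(J)$ over $|J|=j$. Double counting gives $(j+1)\nu_{j+1}\le(\alpha+\beta j)\nu_j$. By the binomial series, $\sum_j\nu_j\le(1-\beta)^{-\alpha/\beta}\le e^{(1+\beta)\alpha}$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $0<\eta\le1$, $s\ge0$ and $C,x>0$ with $Cx\le\eta^2/6$. Then
\[
\sum_{j\ge0}\binom{\lfloor C(s+j)\rfloor}{j}x^j\le e^{\eta(s+1)}.
\]
\end{lemma}
\begin{proof}
Use $\binom mj\le y^{-j}e^{ym}$ with $y=\eta/C$. The $j$-th term is at most $e^{\eta s}(Cxe^\eta/\eta)^j\le e^{\eta s}(\eta/2)^j$, and $(1-\eta/2)^{-1}\le e^\eta$.
\end{proof}

\section{Path Systems in a Fixed Graph}
The systems of diameter at most two with graph $G$ are counted by the product of the codegrees of the non-edges. We now prove an upper bound of similar strength for all systems with graph $G$. Let $q(G)$ be the number of induced $3$-paths in $G$. For a non-edge $f=uv$ put
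\[
c_f=\max\{\tau,\ |N_G(u)\cap N_G(v)|\}.
\]

\begin{proposition}\label{prop:key}
Assign a number $\theta_f\ge\tau$ to each non-edge $f$ of $G$, so that $\theta_f\ge0.49n/L$ with at most $2n^{1.7}$ exceptions. Then
\[
Z(G)\le3e^{3q(G)/\tau^3}\prod_{f\notin E(G)}\Phi_f,
\qquad\text{where }\ \Phi_f=\theta_f\exp(c_f/\theta_f-1).
\]
\end{proposition}

By Observation \ref{obs:cand}, there can be many options for long paths only if some paths have many extensions at both ends. The idea is that setting up these extensions eliminates more choices than it creates.

Put $K=n^{0.8}$. A pair $H=\{y,z\}$ is a {\em highway} of $\cP$ if $|R(y,z)|\ge K$ and $|R(z,y)|\ge K$. Its {\em ramps} are the pairs $\{u,z\}$ with $u\in R(y,z)$ and the pairs $\{v,y\}$ with $v\in R(z,y)$. These are $\rho_H=|R(y,z)|+|R(z,y)|$ distinct non-edges, and $2K\le\rho_H\le n$. We apply the same terms to a pair and to its path. A path of length at least three that is not a ramp is a {\em through path} if its interior is a highway, and is {\em light} otherwise.

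The {\em plan} of $\cP$ lists each highway $\{y,z\}$ with its sets $R(y,z)$ and $R(z,y)$, and with its middle vertex if it has length two. The plan determines which pairs are ramps. We denote their number by $r$.

\begin{lemma}\label{lem:light}
Fix $G$ and a plan. Fix also the $g$ pairs that are joined by through paths, and the highway that is the interior of each. Let $F$ be the set of non-edges other than these pairs and the ramps. The number of systems with these data is at most
\[
2e^{3q(G)/\tau^3}\,2^r\,1.1^g\prod_{f\in F}c_f .
\]
\end{lemma}
\begin{proof}
Let $J$ be the set of light $3$-paths, let $\partial J$ be the set of their parents that are not ramps, and let $j$ be the number of light paths of length at least four.

We reconstruct $\cP_3,\cP_4,\dots$ in turn. The highways of length one and two are known as paths from $G$ and the plan. Once the highways of length at most $k$ are known as paths, so are the ramps and through paths of length at most $k+1$. Thus $J$ determines $\cP_3$. Given $\cP_3,\dots,\cP_k$, list lexicographically all paths with both parents in $\cP_k$ whose interior is not a highway. This list contains the light paths of length $k+1$, and has at most $2K|\cP_k|$ entries by Observation \ref{obs:cand}. Concatenate the lists for $k=3,4,\dots$. The result has at most $2K(r+g+|J|+j)$ entries. Together with $J$, the $j$ positions of the light paths in it determine $\cP_k$ for all $k\ge3$.

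So far we know the paths of $|J|+|\partial J|+j$ pairs in $F$. Every other $f\in F$ is joined by a $2$-path, for which there are at most $c_f$ choices. Since all $c_f\ge\tau$, the number of choices is at most $\tau^{-|J|-|\partial J|-j}\prod_{f\in F}c_f$. We sum over $j$ and the positions using Lemma \ref{lem:grow}, with $C=2K$, $x=1/\tau$ and $\eta=0.01$. The number of systems is then at most
\begin{equation}\label{eq:light}
e^{0.01(r+g+1)}\prod_{f\in F}c_f\cdot\sum_{J\in\cJ}\nu(J),
\qquad\text{where }\ \nu(J)=(2/\tau)^{|J|}\tau^{-|\partial J|},
\end{equation}
and $\cJ$ consists of all subsets of the sets $J$ that occur.

Given $J\in\cJ$, call a $2$-path {\em old} if it is a ramp or lies in $\partial J$. There are $m\le r+2|J|$ old paths, and they all lie in one system with the given plan. Consider the paths $Q$ that can be added to $J$.
\begin{itemize}
\item At most $q(G)$ have no old parent. Each multiplies $\nu$ by $2/\tau^3$.
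\item At most $2nm$ have exactly one old parent. Each multiplies $\nu$ by $2/\tau^2$.
\item At most $2Km$ have two old parents, by Observation \ref{obs:cand}. Each multiplies $\nu$ by $2/\tau$.
\end{itemize}
Lemma \ref{lem:add} therefore applies with $\beta=8n/\tau^2+8K/\tau=o(1)$ and $\alpha=2q(G)/\tau^3+\beta r/2$. It gives $\sum_J\nu(J)\le\exp(3q(G)/\tau^3+\beta r)$, and the claim follows from \eqref{eq:light}.
\end{proof}

It remains to sum over the data that were fixed in Lemma \ref{lem:light}.

\begin{proof}(Proposition \ref{prop:key})
Fix a plan that occurs, and let $\rho=\sum_H\rho_H$. There are at most $\rho/(2K)$ highways. For a non-edge $f$, let $h_f$ count the highways $\{y,z\}$ for which $f$ has one end in $R(y,z)$ and the other in $R(z,y)$. A through path for $f$ must use one of them. By Lemma \ref{lem:light}, the number of systems with this plan is at most
\[
2e^{3q(G)/\tau^3}\,2^r\prod_{f\text{ not a ramp}}(c_f+1.1h_f).
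\]
The inequality $t\le\theta e^{t/\theta-1}$ gives $c_f+1.1h_f\le\Phi_f\exp(1.1h_f/\theta_f)$, and also $\Phi_f\ge c_f\ge\tau$. So the last expression is at most
\begin{equation}\label{eq:plan}
2e^{3q(G)/\tau^3}\prod_{f\notin E(G)}\Phi_f\cdot\Big[(2/\tau)^r\exp\Big(1.1\sum_fh_f/\theta_f\Big)\Big].
\end{equation}

We claim that the bracket is at most $n^{-0.3\rho}$. We have $\sum_fh_f\le\sum_H\rho_H^2/4\le n\rho/4$ and $h_f\le\rho/(2K)$. Treating the exceptional pairs separately,
\[
\sum_f\frac{h_f}{\theta_f}\le\frac{n\rho}{4}\cdot\frac{L}{0.49n}+2n^{1.7}\cdot\frac{\rho}{2K\tau}=\rho\Big(\frac L{1.96}+1\Big).
\]
Next, few ramps are shared. Suppose that the ramp $\{u,z\}$ of $\{y,z\}$ is a ramp of a second highway. That highway must be $\{u,z'\}$, where $z'$ is the neighbor of $z$ on $P_{y,z}$. The sets $R(u,z')$ are disjoint, so this happens for at most $n/K$ vertices $u$. Each highway thus shares at most $2n/K$ of its ramps, and $\rho\ge r\ge(1-n/K^2)\rho=(1-n^{-0.6})\rho$. It follows that $(2/\tau)^r\le(4/\tau)^\rho$. Since $1.1/1.96-0.9<-0.33$, the claim holds.

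Finally we sum $n^{-0.3\rho}$ over all plans. The ways of making a given pair a highway contribute at most
\[
n\sum_{i\ge2K}\binom ni2^in^{-0.3i}\le n\sum_{i\ge2K}\Big(\frac{en^{0.7}}{K}\Big)^i\le n^{-3}.
\]
The sum over plans is therefore at most $(1+n^{-3})^N\le\frac32$, and \eqref{eq:plan} gives the result.
\end{proof}

\section{The Number of Consistent Path Systems}
Given $a$, we always write $b=n-a$. Define
\[
W(a)=(a+1)^{\binom b2}(b+1)^{\binom a2},\qquad T_n=\sum_{0\le a\le n/2}\binom naW(a),
\]
and for $0<a<n$,
\[
\lambda=\frac ba,\qquad\mu=e^{-\lambda-1/\lambda},\qquad
\kappa(a)=\frac{\lambda^3+\lambda^{-3}}2+\mu\,(a^2+ab+b^2).
\]
Let $a_*$ be an integer in $[0,n/2]$ that maximizes $W$, and put $\kappa_n=\kappa(a_*)$.

\begin{theorem}\label{thm:main}
Both $|\mathscr P_n|$ and $|\mathscr M_n|$ equal $\big(1+O(n^{-1/30})\big)e^{\kappa_n}T_n$.
\end{theorem}

The number $W(a)$ counts the following systems. All pairs between a fixed $a$-set and its complement are edges. Every other pair is either an edge or is joined by a $2$-path through the opposite side. We first locate the values of $a$ that matter.

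\begin{lemma}\label{lem:calc}
The following hold for integers $0\le a\le n/2$.
\begin{enumerate}[label=(\roman*)]
\item $a_*\sim\frac n{2L}$ and $\frac1N\ln W(a_*)=\ln\frac n{2eL}+o(1)$.
\item If $|a-a_*|>\tau$, then $W(a)\le W(a_*)\exp(-n^{1.8})$.
\item If $|a-a_*|\le\tau$, then $\lambda=2\ln a-1+o(1)$, $\mu\sim e/a^2$, and $\kappa(a)=\kappa_n+O(n^{-0.09})\sim4L^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a\ge4n\ln L/L$, then $W(a)\le n^{N-ab}\le(n/L^4)^N$. For smaller $a$, write $a+1=\xi n/L$. Uniformly in this range,
\[
\tfrac1N\ln W(a)=\Big(1-\frac{2a}n\Big)\ln(a+1)+o(1)=\ln\frac nL+\ln\xi-2\xi+o(1).
\]
The function $\ln\xi-2\xi$ is strictly concave, with its maximum at $\xi=\frac12$. This proves (i), and also (ii) for $a$ outside the interval $[0.4n/L,\,0.6n/L]$. On this interval regard $a$ as real. Differentiation gives
\[
\tfrac1b(\ln W)'=\frac\lambda2-\ln a+\frac L\lambda+o(1),\qquad(\ln W)''=-(1+o(1))\frac{\lambda^2}2=-\Theta(L^2).
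\]
The first derivative vanishes within distance $1$ of $a_*$, and the rest of (ii) follows. If $|a-a_*|\le\tau$, then $(\ln W)'=O(\tau L^2)=o(b)$ and $L/\lambda\to\frac12$. This yields the estimates for $\lambda$ and $\mu$. They imply that $\kappa(a)\sim4L^3$ and $|\kappa'(a)|\le L^{O(1)}/n$ in this range.
\end{proof}

\subsection{The Graph Is Nearly Complete Bipartite}
Let $(A,B)$ be a partition of $[n]$ with $|A|=a$. A pair is {\em inner} if it lies within $A$ or within $B$, and {\em crossing} otherwise. For a graph $G$, let $I$ be the set of inner edges, $M$ the set of crossing non-edges, and $D=I\cup M$. We write $d_I,d_M,d_D$ for the degrees in these graphs. For an inner pair $f=uv$ let $k_f=|N_M(u)\cup N_M(v)|$. Counting the pairs that meet $N_M(h)$ gives
\begin{equation}\label{eq:k}
\sum_{f\subseteq B}k_f=\sum_{h\in A}d_M(h)\Big(b-\frac{d_M(h)+1}2\Big),
\end{equation}
and likewise with the sides exchanged. Put $\Delta=n^{0.91}$. A system is {\em close} to $(A,B)$ if, for its graph, $D$ has maximum degree at most $\Delta$.

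\begin{proposition}\label{prop:close}
All but $O(T_ne^{-\tau})$ systems are close to a partition with $|a-a_*|\le\tau$.
\end{proposition}
\begin{proof}
Call a family of $O(T_ne^{-\tau})$ systems {\em negligible}. Given a graph $G$ with degrees $d_v$, let $A=\{v:d_v\ge n/3\}$, and let $B$ be its complement.

\medskip\noindent{\em Step 1: the size of $A$.}
By \eqref{eq:trivial}, graphs with at least $n^2\ln L/L$ edges carry at most $(2n/L^2)^N$ systems in total, which is negligible. There are $e^{o(n^2)}$ other graphs, and they have $a\le6n\ln L/L$. Let $G$ be one of them, and suppose that $\xi=aL/n$ lies outside $[0.49,0.51]$. Let $\zeta$ be the endpoint of this interval nearer to $\xi$. Apply Proposition \ref{prop:key} with all $\theta_f$ equal to $\theta=\zeta n/L$. Since $q(G)\le n^4$ and $\sum_fc_f\le N\tau+\frac12\sum_vd_v^2$,
\[
\ln Z(G)\le N(\ln\theta-1)-|E(G)|L+\frac1{2\theta}\sum_vd_v^2+o(n^2).
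\]
If $B$ spans $i$ edges, then
\[
|E(G)|\ge\sum_{v\in A}d_v-a^2+i,\qquad\sum_{v\in B}d_v^2\le na^2+4ai+\frac{2n}3i.
\]
The terms $a^2L$, $na^2/\theta$ and $ai/\theta$ are $o(n^2)$, and the remaining coefficient of $i$ is $n/(3\theta)-L<0$. A vertex $v\in A$ contributes $d_v^2/(2\theta)-d_vL$, and on $[n/3,n]$ this expression is largest at $d_v=n$. Hence
\begin{align*}
\tfrac1N\ln Z(G)&\le\ln\theta-1+2\xi\Big(\frac1{2\zeta}-1\Big)+o(1)\\
&=\ln\frac nL+\ln\zeta-2\zeta+(\xi-\zeta)\Big(\frac1\zeta-2\Big)+o(1).
\end{align*}
The last product is negative, and $\zeta\ne\frac12$. By Lemma \ref{lem:calc}(i), $Z(G)\le W(a_*)e^{-\Omega(n^2)}$. We may thus assume that $0.49\le aL/n\le0.51$.

\medskip\noindent{\em Step 2: the size of $D$.}
For an inner pair $f$, let $i_f$ be the number of common $I$-neighbors of its ends. For non-edges,
\[
c_f\le a-(1-\tau/a)k_f+i_f\quad(f\subseteq B),\qquad c_f\le b+i_f\quad(f\subseteq A),
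\]
because each right-hand side is at least $\tau$ and at least the codegree. Within either side, $\sum_fi_f\le\sum_{uv\in I}\frac12(d_I(u)+d_I(v))$. A complete bipartite graph has no induced $3$-path, so $q(G)\le n^2|D|$.

Apply Proposition \ref{prop:key} with $\theta_f=a$ for $f\subseteq B$, with $\theta_f=b$ for $f\subseteq A$, and with any admissible values $\theta_f\ge c_f$ on $M$. By the above and \eqref{eq:k},
\begin{equation}\label{eq:omega}
Z(G)\le3\,a^{\binom b2}b^{\binom a2}\prod_{f\in D}\omega_f,
\end{equation}
where, with $\varepsilon=3n^2/\tau^3=3n^{-0.7}$,
\[
\omega_{uv}=\begin{cases}
\frac1a\exp\Big(\varepsilon+\frac{k_{uv}}a+\frac{d_I(u)+d_I(v)}{2a}\Big)&uv\in I,\ u,v\in B,\\[1ex]
\frac1b\exp\Big(\varepsilon+\frac{d_I(u)+d_I(v)}{2b}\Big)&uv\in I,\ u,v\in A,\\[1ex]
\theta_{uv}\exp\Big(\varepsilon-\frac{1-\tau/a}{a}\big(b-\frac{d_M(u)+1}2\big)\Big)&uv\in M,\ u\in A.
\end{cases}
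\]
First take $\theta_f=n$ on $M$. By the choice of $A$, we have $d_I<n/3$ on $B$ and $d_M\le2n/3$ on $A$. The three cases are then at most $n^{t+o(1)}$ with $t=\frac1{3\cdot0.49}-1$, $t=-1$ and $t=1-\frac2{3\cdot0.51}$, respectively. So
\begin{equation}\label{eq:crude}
\omega_f\le n^{-0.3}\qquad\text{for all }f\in D.
\end{equation}
There are $2^n$ partitions, and $\sum_Dn^{-0.3|D|}\le\exp(n^{1.7})$. By Lemma \ref{lem:calc}(ii), the systems with $|a-a_*|>\tau$ are negligible. So are those with $|D|>2n^{1.7}$, since
\[
\sum_{|D|>2n^{1.7}}n^{-0.3|D|}\le e^{-2n^{1.7}}(1+en^{-0.3})^N\le e^{-n^{1.7}/2}.
\]

\medskip\noindent{\em Step 3: the degrees in $D$.}
Fix $(A,B)$ with $|a-a_*|\le\tau$. Consider the graphs with this partition for which $|D|\le2n^{1.7}$ and some $D$-degree exceeds $\Delta$. Let $U=\{v:d_D(v)>\tau\}$, and let $D_U$ be the set of pairs of $D$ that meet $U$. Then $|D_U|\ge\Delta$ and $|D_U|\ge\tau|U|/2$.

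A pair $uv\in M\setminus D_U$ has codegree at most $d_I(u)+d_I(v)\le2\tau$. There are at most $2n^{1.7}$ such pairs, so we may lower their $\theta_{uv}$ to $2\tau$ in \eqref{eq:omega}. By Lemma \ref{lem:calc}(iii) they now satisfy $\omega_{uv}=O(\tau e^{-\lambda})=O(\tau/a^2)$. An edge $f\in I\setminus D_U$ has $\omega_f\le(1+O(\tau/a))/a$ if $f\subseteq B$, and $\omega_f\le(1+O(\tau/a))/b$ if $f\subseteq A$. For given $U$ and $D_U$, it follows that
\[
a^{\binom b2}b^{\binom a2}\sum_{D\setminus D_U}\ \prod_{f\in D\setminus D_U}\omega_f\le W(a)\big(1+O(\tau/a^2)\big)^N=W(a)e^{O(\tau L^2)}.
\]
On $D_U$ we keep the bound \eqref{eq:crude}. For given $U$,
\[
\sum_{D_U}n^{-0.3|D_U|}\le e^{-\Delta-\tau|U|/2}(1+e^2n^{-0.3})^{n|U|}\le e^{-\Delta-\tau|U|/3}.
\]
Summing over $U$, these graphs carry at most $W(a)\exp(-\Delta+O(\tau L^2))\le W(a)e^{-\tau}$ systems. The total over all partitions is negligible.
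\end{proof}

\subsection{Systems Close to a Partition}
Fix a partition $(A,B)$ with $|a-a_*|\le\tau$, and put $\eta=n^{-0.04}$. Note that $L\Delta/a=o(\eta^2)$ and $\mu=O(a^{-2})$.

A path is {\em plain} if it has at most two edges and all of them are crossing. The {\em core} $\cC$ of a system consists of all subpaths of length at least two of its non-plain paths. For a pair or a path $Q$, let
\[
\nu(Q)=\begin{cases}1/a&\text{if both ends are in }B,\\ 1/b&\text{if both ends are in }A,\\ \mu&\text{otherwise,}\end{cases}
\]
and extend $\nu$ multiplicatively to sets. Let $\mathbf I$ be the random graph that contains each pair in $B$ with probability $\frac1{a+1}$ and each pair in $A$ with probability $\frac1{b+1}$, independently.

\begin{lemma}\label{lem:core}
If some system close to $(A,B)$ has inner edge set $I$ and core $\cC$, then the number of such systems is
\[
W(a)\Pr(\mathbf I=I)\,\nu(\cC)\,e^{\delta|\cC|}\qquad\text{for some }|\delta|\le\eta.
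\]
\end{lemma}
\begin{proof}
The set $M$ consists of the crossing pairs that are joined by paths of $\cC$. So it is determined by $\cC$, and $|M|\le|\cC|$. Call an inner pair {\em free} if it is neither in $I$ nor joined by a path of $\cC$. The systems in question are obtained by giving each free pair a plain $2$-path with no edge in $M$. Every such choice is consistent and has core $\cC$. Their number is
\[
\prod_{f\text{ free}}\Big(\frac1{\nu(f)}-k_f\Big)
=a^{\binom b2}b^{\binom a2}\nu(I)\cdot\nu(\cC)\mu^{-|M|}\prod_{f\text{ free}}\big(1-k_f\nu(f)\big),
\]
and $a^{\binom b2}b^{\binom a2}\nu(I)=W(a)\Pr(\mathbf I=I)$.

By \eqref{eq:k}, the sum of $k_f\nu(f)$ over all inner pairs is $|M|(\lambda+1/\lambda+O(\Delta/a))$. The pairs that are not free account for $O(|\cC|\Delta/a)$ of it, because $k_f\le2\Delta$ and $\sum_{f\in I}k_f\le\sum_vd_I(v)d_M(v)\le2\Delta|M|$. Each term is $O(\Delta/a)$, so
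\[
\sum_{f\text{ free}}\ln\big(1-k_f\nu(f)\big)=|M|\ln\mu+O(|\cC|L\Delta/a).\qedhere
\]
\end{proof}

For a vertex $v$ with $d=d_I(v)$, set
\[
g_v=\frac1a\binom d2+\mu ad\quad(v\in B),\qquad g_v=\frac1b\binom d2+\mu bd\quad(v\in A).
\]
This is the sum of $\nu(Q)$ over the non-plain $2$-paths $Q$ in $K_{A,B}\cup I$ with middle vertex $v$. Let $S(I)=\mu ab+\sum_vg_v$. The degrees in $\mathbf I$ are binomial, and a direct computation gives
\begin{equation}\label{eq:mean}
\E S(\mathbf I)=(1+O(1/a))\,\kappa(a).
\end{equation}

For the upper bound we use the following case of Finner's inequality \cite{Fi}. Let $X_1,\dots,X_n$ be non-negative functions of independent random variables, where each variable affects at most two of the functions. Then $\E\prod_vX_v\le\prod_v(\E X_v^2)^{1/2}$.

\begin{lemma}\label{lem:upper}
At most $W(a)\exp(\kappa(a)+O(\eta L^3))$ systems are close to $(A,B)$.
\end{lemma}
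\begin{proof}
Fix $I$. We bound the sum of $\nu(\cC)e^{\eta|\cC|}$ over the cores that occur with it. A core consists of a set $J_2$ of non-plain $2$-paths, a set $J$ of $3$-paths, the set $\partial J$ of plain parents of members of $J$, and some number $j$ of longer paths. We sum over the longer paths first, then over $J$, and then over $J_2$.

On a path $P_{y,z}$ with at least three vertices, some end, say $y$, is on the same side as another vertex $y'$. A vertex of $R(y,z)$ is adjacent to $y$ and not to $y'$, so it is a $D$-neighbor of one of them. Thus $|R(y,z)|\le2\Delta$. By Observation \ref{obs:cand}, for $k\ge3$ at most $4\Delta|\cP_k|$ paths have both parents in $\cP_k$. As in Lemma \ref{lem:light}, the longer paths are then determined by $J$ and by $j$ positions in a list of at most $4\Delta(|J|+j)$ entries. Each of them has $e^\eta\nu(Q)\le2/a$. By Lemma \ref{lem:grow}, they contribute a factor of at most $e^{\eta(|J|+1)}$. Put $\hat\nu(Q)=e^{2\eta}\nu(Q)$, extended multiplicatively. We obtain
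\[
\sum_\cC\nu(\cC)e^{\eta|\cC|}\le e^\eta\sum_{J_2}\hat\nu(J_2)\sum_J\hat\nu(J\cup\partial J).
\]

Fix $J_2$, and let $\cJ$ consist of all subsets of the sets $J$ that occur. Given $J\in\cJ$, call the members of $J_2\cup\partial J$ {\em old}. There are $m\le|J_2|+2|J|$ of them, and we fix a close system with inner edge set $I$ that contains them all. Consider the paths $Q$ that can be added to $J$, and their effect on $\hat\nu(J\cup\partial J)$.
\begin{itemize}
\item Suppose that $Q$ has no old parent. Then both parents are plain, so $Q$ is one of at most $a^2b^2$ paths in $K_{A,B}$. Each gives a factor $e^{6\eta}\mu/(ab)$.
\item Suppose that $Q$ has exactly one old parent, or has two old parents and ends on opposite sides. There are at most $2nm$ such paths, and each gives a factor $O(a^{-2})$.
\item Suppose that $Q=uyzv$ has two old parents and $u,v$ are on the same side. If an end edge is inner, then $Q$ is an old path extended by an edge of $I$. Otherwise the old path $yzv$ joins a crossing pair, so $Q$ is the old path $uyz$ extended by an $M$-neighbor of $y$ in the fixed system. There are at most $4\Delta m$ such paths, and each gives a factor at most $2/a$.
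\end{itemize}
Lemma \ref{lem:add} applies with $\beta=\eta$ and $\alpha=e^{6\eta}\mu ab+\eta|J_2|$. Summing the resulting bound over all sets $J_2$ of non-plain $2$-paths in $K_{A,B}\cup I$ gives
\[
\sum_\cC\nu(\cC)e^{\eta|\cC|}\le\exp\big(\eta+\gamma S(I)\big),\qquad\text{where }\gamma=1+8\eta.
\]

It remains to average over $I$. By Lemma \ref{lem:core}, the number of close systems is at most $W(a)e^{\eta+\gamma\mu ab}\,\E\prod_vX_v$, where $X_v=e^{\gamma g_v}$ if $d=d_{\mathbf I}(v)\le\Delta$, and $X_v=0$ otherwise. We have $g_v=O(d^2L/a)$, so $2\gamma g_v\le d/L$ when $d\le\Delta$. Since $d$ is binomial with mean $O(L)$, we have $\E[d^4e^{d/L}]\le24L^4\,\E e^{2d/L}=O(L^4)$. The inequality $e^t\le1+t+t^2e^t$ for $t\ge0$ now gives
\[
\E X_v^2\le1+2\gamma\,\E g_v+n^{-2+o(1)}.
\]
By Finner's inequality, the number of close systems is at most $W(a)\exp(2\eta+\gamma\,\E S(\mathbf I))$. The claim follows from \eqref{eq:mean} and $\kappa(a)=O(L^3)$.
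\end{proof}

We now match this bound using metric systems alone.

\begin{lemma}\label{lem:lower}
At least $W(a)\exp(\kappa(a)-O(\eta L^3))$ systems close to $(A,B)$ have diameter at most three and are induced by weights in $\{1,2,3\}$.
\end{lemma}
\begin{proof}
Given $I$, a {\em seed} is a non-plain $2$-path in $K_{A,B}\cup I$ or a $3$-path in $K_{A,B}$, in which no two non-consecutive vertices form an edge of $I$. The {\em value} of a seed $Q$ is $\nu(Q)$ if it has length two, and $\mu/(ab)$ if it has length three. Let $S'(I)$ be the total value of all seeds. In $\mathbf I$, the condition on non-consecutive vertices fails with probability $O(1/a)$, independently of the edges of the path. So $\E S'(\mathbf I)=(1+O(1/a))\kappa(a)$, as in \eqref{eq:mean}.

Suppose that $I$ has maximum degree at most $L^2$, and select a family of pairwise vertex-disjoint seeds. Let $\cC$ consist of the selected seeds and the parents of those of length three. Then $\nu(\cC)$ is the product of the selected values, and $\cC$ determines the family. The crossing pairs joined by selected seeds form a matching $M$, and no selected seed has an edge in $M$. Hence there are systems with graph $(K_{A,B}\setminus M)\cup I$ and core $\cC$, and they are close to $(A,B)$.

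All these systems are metric. Give weight $1$ to the crossing edges, and to both edges of each selected seed that lies within one side. Give weight $2$ to all other edges of $I$, and weight $3$ to all non-edges. Every path of the system that is an edge or joins an inner pair has weight $1$ or $2$. A lighter path could only be the direct edge with weight $1$, and that edge would itself be the path of the system. The path of a pair $uv\in M$ has weight $3$. A lighter $uv$-path would consist of two edges of weight $1$, one of them inner. Then $u$ or $v$ would lie on a second selected seed, contrary to disjointness.

To count these systems, let $x_Q$ be $e^{-3\eta}$ times the value of $Q$. By Lemma \ref{lem:core}, their number is at least $W(a)\Pr(\mathbf I=I)$ times the sum of $\prod x_Q$ over the disjoint families. This sum equals $p\prod_Q(1+x_Q)$. Here $p$ is the probability of obtaining a disjoint family when each seed is selected independently with probability $x_Q/(1+x_Q)$. The seeds through any one vertex have total value $O(L^4/a+\mu nL^2)=n^{-1+o(1)}$. Thus $1-p\le n\cdot n^{-2+o(1)}\le\eta$. As $x_Q\le1/a$, the sum is at least $(1-\eta)\exp((1-4\eta)S'(I))$.

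The degrees in $\mathbf I$ have mean $O(L)$, so the event $\mathcal E$ that all are at most $L^2$ has probability at least $1-n^{-10}$. Since $S'\le n^3$ always, $\E[S'(\mathbf I)\mid\mathcal E]\ge\kappa(a)-\eta$. Summing over $I$ and applying Jensen's inequality conditionally on $\mathcal E$ completes the proof.
\end{proof}

The main theorem now follows.

\begin{proof}(Theorem \ref{thm:main})
A system is close to at most one partition with $|a-a_*|\le\tau$, because $A$ must be its set of vertices of degree at least $n/3$. By Lemmas \ref{lem:upper}, \ref{lem:lower} and \ref{lem:calc}(iii), each such partition has $(1+O(n^{-1/30}))e^{\kappa_n}W(a)$ close systems, and the same estimate holds for close metric systems. By Lemma \ref{lem:calc}(ii), the sum of $W(a)$ over these partitions is $(1-O(e^{-\tau}))T_n$. Proposition \ref{prop:close} bounds the number of remaining systems.
\end{proof}

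\begin{corollary}\label{cor:typical}
All but an $O(n^{-1/30})$ fraction of the systems have diameter exactly three and are induced by weights in $\{1,2,3\}$. The fraction with diameter at most two is $n^{-2e+o(1)}$.
\end{corollary}
\begin{proof}
For diameter at most two, take $J=\emptyset$ in the proof of Lemma \ref{lem:upper}, and use only seeds of length two in the proof of Lemma \ref{lem:lower}. In both cases this removes the term $\mu ab\sim e\lambda\sim2eL$ from $\kappa(a)$, which gives the second claim. The first follows, since the systems of Lemma \ref{lem:lower} make up all but an $O(n^{-1/30})$ fraction of $\mathscr P_n$.
\end{proof}

\section{Strictly Metric Path Systems}
The weights in Lemma \ref{lem:lower} create many ties. When ties are forbidden, we have the following bounds.

\begin{theorem}\label{thm:strict}
We have $2^{(1-o(1))n^2}\le|\mathscr S_n|\le2^{1.33n^2}$.
\end{theorem}

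For the lower bound we choose the weights one vertex at a time. Let $G$ be a graph on $[n]$ in which vertex $1$ is adjacent to all others. For $u\ge2$, let $X_u$ and $Y_u$ be the sets of neighbors and non-neighbors of $u$ in $[u-1]$. An {\em assignment} at $u$ is a map $\phi:Y_u\to X_u$ such that $v\phi(v)\in E(G)$ for all $v$. Its {\em load} is the vector $(|\phi^{-1}(z)|)_{z\in X_u}$. Let $\Lambda_u$ be the set of loads of assignments at $u$.

\begin{lemma}\label{lem:loads}
At least $\prod_{u=2}^n|\Lambda_u|$ strictly metric systems have graph $G$.
\end{lemma}
\begin{proof}
Choose $\ell_u\in\Lambda_u$ for every $u$. By induction on $u$, we give real costs $x$ to the edges within $[u]$, linearly independent over $\mathbb Q$. We maintain that each non-edge within $[u]$ has a unique cheapest $2$-path within $[u]$.

Suppose that this is done for $u-1$. Among the assignments at $u$ with load $\ell_u$, let $\phi$ minimize $\sum_vx(v\phi(v))$. By independence, $\phi$ is unique. Form a directed multigraph on $X_u$ that has an arc from $\phi(v)$ to $z$, of cost $x(vz)-x(v\phi(v))$, for each $v\in Y_u$ and each neighbor $z\in X_u\setminus\{\phi(v)\}$ of $v$. Reassigning along a directed cycle preserves the load, so every directed cycle has positive cost. This stays true if all arc costs are reduced by a small $\delta>0$. Let $\pi_z$ be the least reduced cost of a possibly empty walk starting at $z$. For every arc,
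\[
\pi_{\phi(v)}+x(v\phi(v))<\pi_z+x(vz).
\]
Set $x(uz)=\pi_z+C$ for $z\in X_u$. The unique cheapest $2$-path from $u$ to $v\in Y_u$ then passes through $\phi(v)$. If $C$ is large, the cheapest $2$-paths of earlier pairs do not change. A small perturbation of the new costs secures linear independence and completes the step.

Finally, give weight $1+\varepsilon x$ to the edges of $G$ and weight $3$ to the non-edges, for a small $\varepsilon>0$. The unique shortest paths are the edges of $G$ and the cheapest $2$-paths. This system determines every $\ell_u$.
\end{proof}

\begin{proof}(Theorem \ref{thm:strict})
Join vertex $1$ to all others, and let every other pair be an edge independently with probability $\frac12$. Put $k=\lceil3\log_2n\rceil$. With probability $1-o(1)$, every two disjoint $k$-sets have an edge between them, and $|Y_u|=u/2+O(n^{2/3})$ for all $u$. Let $G$ have these properties.

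The number of vectors $\ell\in\mathbb Z_{\ge0}^{X_u}$ with sum $|Y_u|$ is $\binom{u-2}{|Y_u|}\ge2^{u-o(n)}$. Given $\ell$, take a maximal partial assignment whose load is at most $\ell$. Let $Y'$ be the set of unassigned vertices, and let $X'$ be the set of $z$ with load less than $\ell_z$. Then $|X'|\le|Y'|$, and by maximality no edge joins $X'$ to $Y'$. So $|X'|<k$. Assigning all of $Y'$ to vertex $1$ gives a member of $\Lambda_u$ that differs from $\ell$ in at most $k$ coordinates. Hence $|\Lambda_u|\ge2^{u-o(n)}n^{-2k}$. By Lemma \ref{lem:loads}, $G$ is the graph of at least $2^{(1/2-o(1))n^2}$ strictly metric systems. There are $(1-o(1))2^{\binom{n-1}2}$ such graphs, and the lower bound follows.

For the upper bound, let $\cP$ be strictly metric, and let $E$ be the edge set of its graph. For a non-edge $uv$ with $u<v$, let $y=y(u,v)$ be the neighbor of $u$ on $P_{u,v}$. With $\mathbf e_f$ the unit vector of the pair $f$, put
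\[
s=\sum_{f\in E}\mathbf e_f+\sum_{uv\notin E}(\mathbf e_{uy}+\mathbf e_{yv}).
\]
This is the signature of a r\'esum\'e of $\cP$ plus the all-ones vector. By \cite[Observation 2.2 and Lemma 5.4]{CL2}, distinct strictly metric systems give distinct vectors $s$.

We use the fact that $s$ is concentrated on $E$. Indeed, $\sum_fs_f=2N-|E|$ and $\sum_{f\in E}s_f\ge N$. So $\sum_f\max(s_f-4,0)\ge N-4|E|$. With $\psi(j)=j-\frac14\max(j-4,0)$, this gives $\sum_f\psi(s_f)\le\frac74N$. For any $0<t<1$, the number of non-negative integer vectors with this property is at most
\[
\Big(t^{-7/4}\sum_{j\ge0}t^{\psi(j)}\Big)^N
=\Big(t^{-7/4}\Big(1+t+t^2+t^3+\frac{t^4}{1-t^{3/4}}\Big)\Big)^N.
\]
At $t=2^{-2/3}$ the base is less than $6.319<2^{2.66}$, so $|\mathscr S_n|\le2^{1.33n^2}$.
\end{proof}

Two further bounds from \cite{CL2} improve as well. The proof gives graphs that each carry at least $2^{(1/2-o(1))n^2}$ strictly metric systems, where the previous constant was about $0.154$. Also, distinct strictly metric systems correspond to distinct faces of the metric cone \cite[Section 4]{CL2}. The metric cone on $n$ points therefore has at least $2^{(1-o(1))n^2}$ faces.

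\section{Open Questions}
\begin{itemize}
\item The fraction of consistent systems that are not metric is $O(n^{-1/30})$. We have not optimized this exponent. What is the true order of magnitude?
\item Does $n^{-2}\log_2|\mathscr S_n|$ converge, and where in $[1,\,1.33]$ is the limit?
\item What is the diameter of a typical strictly metric system, and how dense is its graph?
\end{itemize}

\end{document}
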